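# Enhancement of anomalous diffusion by a periodic potential in the fractional Langevin equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Langevin equation with fractional derivatives of order $1/2<\nu<1$ and a white noise source is studied in the presence of a periodic force. The force may be arbitrarily strong in the overdamped case, and inertia is allowed when the damping is strong enough. The variance of the coordinate is proved to grow as $t^{2\nu-1}$, and the centred, rescaled motion to converge to Riemann–Liouville fractional Brownian motion. Every nonconstant periodic force makes the anomalous diffusion coefficient strictly larger than that of a free particle, while the mobility is unchanged. The increase does not depend on the tilt of the potential. Its leading term is calculated for a weak sinusoidal force.

## 1. Introduction

In media with long memory the mean squared displacement of a particle often grows more slowly than time. Kobelev and Romanov [1] modelled such motion by replacing both time derivatives in the Langevin equation with derivatives of order $\nu$, while keeping the noise white. For a free particle they obtained the law $t^{2\nu-1}$ and estimated its prefactor. They suggested nonlinear terms as a further generalization.

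The linear theory has since been developed in detail [2,3]. Its overdamped solution is Riemann–Liouville fractional Brownian motion, and the model is now used for systems far from equilibrium [3]. A nonlinear force turns it into a nonlinear stochastic Volterra equation. For such equations, laws of large numbers and central limit theorems have been obtained by contraction when the nonlinearity is small [4], and exponential ergodicity is known for tempered kernels [5]. Homogenization has been studied for systems driven by a prescribed Volterra process [6]. These results do not cover an unconfined particle with power-law memory in a periodic potential.

In other models the effect of a periodic potential is well studied. It reduces the coefficient of ordinary overdamped diffusion, by the formula of Lifson and Jackson [7]. The same reduction occurs for the fractional Fokker–Planck equation [8]. For the fractional Langevin equation with thermal, long-correlated noise [9], simulations and physical arguments indicate that the potential has no asymptotic effect [10,11]. A similar "invisibility of the integers" was proved for long-range discrete Gaussian chains at high temperature [12].

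We prove that the equation of [1] shows a third behaviour: a periodic potential always increases the diffusion coefficient. To our knowledge, neither this effect nor the existence of the scaling limit has been established before. The proof rests on the fact that shifting a trajectory by one period has a finite entropy cost. That idea has been used for long-range interfaces, for example in [13]. Here it is combined with positivity of the response to give bounds that are uniform in the prehistory of the particle.

## 2. Fractional Langevin equation with a periodic force

**a. The equation and the result.** Let $1/2<\nu<1$, $m\ge0$ and $\gamma,q>0$. Consider
$$D^\nu x=v,\qquad mD^\nu v=-\gamma v+f(x)+\sqrt q\,\dot W, \tag{1}$$
where $D^\nu$ is the Caputo derivative and $W$ is a standard Wiener process with filtration $\mathcal F_t$. For $m=1$ and $f=0$ this is the model of Section 2b of [1]. We understand (1) in the integral form
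$$x(t)=u_0(t)+\int_0^tG(t-s)\big[f(x(s))\,ds+\sqrt q\,dW_s\big].$$
Here $G$ has Laplace transform $(mz^{2\nu}+\gamma z^\nu)^{-1}$, and
$$u_0(t)=x_0+\frac{mv_0}{\gamma}\big[1-E_\nu(-\gamma t^\nu/m)\big],$$
with $E_\nu$ the Mittag-Leffler function and $u_0=x_0$ if $m=0$. We assume
$$f\in C^1,\qquad f(x+1)=f(x),\qquad 4mL<\gamma^2,\quad\text{where } L=\max|f'|. \tag{2}$$
For $m=0$ this places no restriction on the strength of the force. The mean of $f$ need not vanish, so tilted potentials are included.

**Theorem.** *Under (2) there are constants $F$ and $q_{\rm eff}$, independent of $x_0$ and $v_0$, with the following properties.*

*(i) As $t\to\infty$,*
$$\frac{\mathbf E\,x(t)}{t^\nu}\to\frac{F}{\gamma\,\Gamma(1+\nu)},\qquad
\operatorname{Var}x(t)\sim\frac{q_{\rm eff}}{\gamma^2}\,\frac{t^{2\nu-1}}{(2\nu-1)\Gamma(\nu)^2}.$$

*(ii) As $T\to\infty$, in law for uniform convergence on bounded time intervals,*
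$$\frac{x(Tt)-\mathbf E\,x(Tt)}{T^{\nu-1/2}}\ \Longrightarrow\ \frac{\sqrt{q_{\rm eff}}}{\gamma\,\Gamma(\nu)}\int_0^t(t-s)^{\nu-1}dW_s .$$

*(iii) If $f$ is not constant, then $q_{\rm eff}>q$.*

*(iv) Adding a constant $c$ to $f$ adds $c$ to $F$ and does not change $q_{\rm eff}$. If $f$ is odd, then $F=0$.*

*(v) For $f(x)=\varepsilon\sin2\pi x$ and $\varepsilon\to0$,*
$$q_{\rm eff}=q+\varepsilon^2\int_0^\infty e^{-2\pi^2\Delta(t)}dt+o(\varepsilon^2),\qquad
\Delta(t)=q\int_{\mathbb R}[G(s+t)-G(s)]^2ds,$$
*where $G=0$ at negative times.*

Measuring time in units of $(\gamma^2/q)^{1/(2\nu-1)}$ and rescaling $m$ and $f$ reduces the problem to $\gamma=q=1$, without changing $mL/\gamma^2$. We use these units in all proofs. The letters $C,c$ denote positive constants that do not depend on time, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable.

**b. Arbitrary prehistory.** For a locally bounded Borel function $u$, which we call the input, define
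$$x^u_t=u(t)+\int_0^tG(t-s)\,dZ^u_s,\qquad Z^u_t=W_t+S^u_t,\qquad S^u_t=\int_0^tf(x^u_s)\,ds .$$
Since $f$ is Lipschitz, this equation has a unique pathwise solution. It has two elementary properties.

First, adding an integer-valued function of time to $u$ does not change $S^u$.

Second, the motion can be restarted. After time $s$ it obeys the same equation, with the fresh noise $W_{s+\cdot}-W_s$ and the $\mathcal F_s$-measurable input
$$u^{(s)}=u(s+\cdot)+H_sZ^u,\qquad H_sY(t):=\int_0^sG(s+t-y)\,dY_y .$$

The response $J(s,t)$ of $Z^u_t$ to an impulse at time $s\le t$ is the solution of
$$J(s,t)=1+\int_s^tG(y-s)f'(x^u_y)J(y,t)\,dy. \tag{3}$$
Its Neumann series shows that it has a deterministic bound on bounded time intervals. Linearizing the equation for $x^u$, and applying Fubini's theorem to (3), gives
$$\frac{d}{d\eta}S_t^{u+\eta g}\Big|_{\eta=0}=\int_0^tg(s)f'(x^u_s)J(s,t)\,ds, \tag{4}$$
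$$\int_0^t(G*w)(s)f'(x^u_s)J(s,t)\,ds=\int_0^tw(s)[J(s,t)-1]\,ds. \tag{5}$$
Thus $J(s,t)$ is the Malliavin derivative of $Z_t^u$, and the Clark–Ocone formula [14] reads
$$Z^u_t-\mathbf EZ^u_t=\int_0^t\phi_s\,dW_s,\qquad \phi_s=\mathbf E[J(s,t)\mid\mathcal F_s]. \tag{6}$$

The central estimates are proved in Appendix B. For some $\delta'>0$, uniformly in $u$ and $t$,
$$0\le\phi_s\le C,\qquad \Big|\mathbf E\int_0^t(\phi_s-1)\,ds\Big|\le Ct^{1-\delta'}. \tag{7}$$
Moreover, for every continuous $g$ with total variation $V_t(g)$ on $[0,t]$,
$$\mathbf E\,|S_t^{u+g}-S_t^u|\le C\,t^{1-\nu}\,[1+V_t(g)]^\nu . \tag{8}$$
By (6), (7) and the Burkholder inequality, for each $p\ge2$,
$$\|Z^u_t-\mathbf EZ^u_t\|_p+\|S^u_t-\mathbf ES^u_t\|_p\le C_p\sqrt t. \tag{9}$$

**c. Fluctuations of the integrated force.** Now take $u=u_0$ and omit the superscript. Note that $u_0$ is continuous, monotone and bounded. A tilde denotes subtraction of the mean. Put
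$$\Psi_a(u)=\mathbf ES_a^u,\qquad \bar u^{(s)}=\mathbf Eu^{(s)},\qquad \delta=(1-\nu)(\nu-\tfrac12).$$

For $Y_0=0$, integration by parts gives
$$(H_sY)'(t)=G'(s+t)Y_s-\int_0^sG''(t+y)(Y_s-Y_{s-y})\,dy. \tag{10}$$
Suppose that increments of $Y$ over intervals of length $y$ have $L^p$ norm at most $C(y^{1/2}+y^\beta)$, where $1/2\le\beta\le1$. Then (10) and the kernel bounds (A.1) give
$$\|V_a(H_sY)\|_p\le Ca^{\nu-1+\beta},\qquad a\ge1. \tag{11}$$
For a variation of this size, the right side of (8) at $t=a$ is at most $Ca^{\beta-\delta}$, because
$$1-\nu+\nu(\nu-1+\beta)=\beta-(1-\nu)(\beta+\nu-1)\le\beta-\delta .$$

Apply this to $Y=\tilde Z$, for which $H_sY=u^{(s)}-\bar u^{(s)}$. Since $f$ is bounded, the supposition holds with $\beta=1$. Whenever it holds with some $\beta$, we obtain
$$\|\Psi_a(u^{(s)})-\Psi_a(\bar u^{(s)})\|_p\le Ca^{\beta-\delta},\qquad a\ge1 .$$
But $\Psi_a(u^{(s)})$ is the conditional mean of $Z_{s+a}-Z_s$ given $\mathcal F_s$, and (9) bounds the fluctuation about that mean. So the supposition also holds with $\max(1/2,\beta-\delta)$. After finitely many steps we reach
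$$\|\tilde Z_{s+a}-\tilde Z_s\|_p+\|\tilde S_{s+a}-\tilde S_s\|_p\le C_p\sqrt a,\qquad a>0, \tag{12}$$
$$\|\Psi_a(u^{(s)})-\Psi_a(\bar u^{(s)})\|_2\le Ca^{1/2-\delta},\qquad a\ge1. \tag{13}$$

Let $\xi_{s,a}$ be the centred variable $S_a^{\bar u^{(s)}}$, computed with the fresh noise. It depends only on the increments of $W$ in $[s,s+a]$. By (8) and (11) with $\beta=1/2$, it is within $Ca^{1/2-\delta}$ of $\tilde S_{s+a}-\tilde S_s$ in $L^1$. Interpolating with the $L^4$ bounds (9) and (12) gives
$$\|\tilde S_{s+a}-\tilde S_s-\xi_{s,a}\|_2\le Ca^{1/2-\delta/3},\qquad a\ge1. \tag{14}$$

**d. The mean force.** The function $\bar Z_t=\mathbf EZ_t$ is Lipschitz, and (13) gives
$$\bar Z_{s+a}-\bar Z_s=\Psi_a(\bar u^{(s)})+O(a^{1/2-\delta}). \tag{15}$$
By (11) with $\beta=1$ and by (8), the right side is $\Psi_a(0)+O(a^{1-\delta})$, uniformly in $s$. Hence all limit points of $\bar Z_t/t$ lie within $Ca^{-\delta}$ of $\Psi_a(0)/a$. It follows that
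$$F=\lim_{t\to\infty}\bar Z_t/t=\lim_{a\to\infty}\Psi_a(0)/a \tag{16}$$
exists.

Next we compare the mean prehistory with the fixed input $u_*(t)=-F\int_0^tG$. With $Y_t=\bar Z_t-Ft$ we have
$$\bar u^{(s)}(t)-u_*(t)=H_sY(t)+u_0(s+t)+F\int_0^{s+t}G .$$
The variation of the last two terms on $[0,a]$ tends to zero as $s\to\infty$.

Let $\omega(a)=\limsup_{s\to\infty}|Y_{s+a}-Y_s|$. Suppose that $\omega(a)\le Ca^\beta$ for all $a>0$ and some $\beta\in[1/2,1]$. This is true for $\beta=1$. The Lipschitz bound on $Y$ allows the reverse Fatou lemma to be used in (10), and so
$$\limsup_{s\to\infty}V_a(\bar u^{(s)}-u_*)\le Ca^{\nu-1+\beta},\qquad a\ge1. \tag{17}$$
By (8) and (15), for all large $s$ the increment $Y_{s+a}-Y_s$ is then within $Ca^{\beta-\delta}$ of the constant $\Psi_a(u_*)-Fa$. Average over $s=0,a,2a,\dots$ and use $Y_t=o(t)$. This shows that the constant is itself $O(a^{\beta-\delta})$.

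Therefore $\omega(a)\le Ca^{\beta-\delta}$ for $a\geq1$. Iterating, we conclude that (17) holds with $\beta=1/2$.

**e. The variance of the integrated force.** Put
$$v(s,a)=\frac{\operatorname{Var}(S_{s+a}-S_s)}a,\qquad v_*(a)=\frac{\operatorname{Var}S_a^{u_*}}a .$$
By (12) and (13), increments of $S$ over adjacent intervals of lengths $a_1,a_2\ge1$ have covariance $O((a_1+a_2)^{1-\delta})$. Split $[0,ja]$ repeatedly into nearly equal halves, at multiples of $a$. The covariance errors of the successive generations form a geometric series, which gives
$$\Big|v(0,ja)-\frac1j\sum_{i=0}^{j-1}v(ia,a)\Big|\le Ca^{-\delta}. \tag{18}$$

By (17) with $\beta=1/2$, the proof of (14) applies for large $s$ with $u_*$ in place of $\bar u^{(s)}$. Thus
$$\limsup_{s\to\infty}|v(s,a)-v_*(a)|\le Ca^{-\delta/3}.$$
A final incomplete block is negligible by (12). So every limit point of $\operatorname{Var}S_t/t$ lies within $Ca^{-\delta/3}$ of $v_*(a)$, and the limit
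$$\Sigma=\lim_{t\to\infty}\frac{\operatorname{Var}S_t}t=\lim_{a\to\infty}v_*(a) \tag{19}$$
exists. We define $q_{\rm eff}=q(1+\Sigma)$.

Formulas (16) and (19) show that $F$ and $\Sigma$ do not depend on the initial data. They also give (iv). Adding $c$ to $f$ produces the same trajectory as adding $c\int_0^tG$ to the input. By (8), this changes $\Psi_a(0)$ by $ca+O(a^{1-\delta})$, so $F$ increases by $c$. The resulting change in $u_*$ cancels the added force, so $v_*(a)$ is unchanged. For odd $f$, symmetry gives $\Psi_a(0)=0$.

**f. Strict enhancement.** Let $f$ be nonconstant. We must show that $\Sigma>0$.

First, $\mathbf E|f'(x_s)|\ge c$ for all $s\ge1$. To see this, restart the motion at $s-1$ and remove the bounded drift $f$ by Girsanov's theorem, with density $M$. Under the new measure $x_s$ is conditionally Gaussian with variance $\int_0^1G^2$. By periodicity, the mean of $|f'(x_s)|$ is then at least some $c_1>0$, wherever the Gaussian is centred. Hence $c_1^2\le L\,\mathbf EM^2\,\mathbf E|f'(x_s)|$, and $\mathbf EM^2$ is bounded.

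Second, (A.2) and the uniform continuity of $u_0$ and $f'$ allow us to fix $\eta\in(0,1)$ such that
$$\mathbf E|f'(x_{s+y})-f'(x_s)|\le c/2\qquad\text{for all } s\ge0,\ 0\le y\le\eta .$$

Choose a smooth $g\ge0$ supported in $(0,\eta)$ with $\int g=1$. The function $w=D^\nu g+mD^{2\nu}g$ is bounded, is $O(t^{-1-\nu})$, and satisfies $G*w=g$. Apply (5) to $w(\cdot-s)$ and condition on $\mathcal F_s$. For $1\le s\le t-1$ this gives
$$\mathbf E\Big[\int_s^tg(y-s)f'(x_y)\,dy\,\Big|\,\mathcal F_s\Big]
=\mathbf E\Big[\int_s^t\big(w(y-s)-g(y-s)f'(x_y)\big)(\phi_y-1)\,dy\,\Big|\,\mathcal F_s\Big].$$
The left side has $L^1$ norm at least $c/2$. Integrate over $s$, and use $\operatorname{Var}S_t=\mathbf E\int_0^t(\phi_y-1)^2dy$ from (6). We obtain
$$\frac c2(t-2)\le C\,\mathbf E\int_0^t|\phi_y-1|\,dy\le C\sqrt{t\operatorname{Var}S_t}.$$
Hence $\Sigma>0$, which is (iii).

**g. Discussion.** Statement (v) is proved in Appendix C. For $m=0$ the standard normalization of fractional Brownian motion gives
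$$\Delta(t)=\frac{q\,t^{2\nu-1}}{\gamma^2\Gamma(2\nu)|\cos\pi\nu|}$$
in the original units. Therefore
$$q_{\rm eff}=q+\varepsilon^2\,\Gamma\Big(\frac{2\nu}{2\nu-1}\Big)\left[\frac{\gamma^2\Gamma(2\nu)|\cos\pi\nu|}{2\pi^2q}\right]^{1/(2\nu-1)}+o(\varepsilon^2). \tag{20}$$
As $\nu\to1$, the coefficient of $\varepsilon^2$ tends to $\gamma^2/(2\pi^2q)$. At $\nu=1$ the Lifson–Jackson formula gives the same number with a minus sign.

The result has a simple heuristic interpretation. On long time scales the potential supplies an additional ordinary friction and an additional white noise. The added friction has Laplace symbol proportional to $z$, which is negligible beside $\gamma z^\nu$. The added noise is of the same order as the original source, so it survives. In the thermal model of [9–11] the original noise diverges at low frequencies and hides this contribution.

## 3. Probability distributions

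It remains to prove (i) and (ii). Consider the pair
$$T^{-1/2}\big(W_{Tt},\,\tilde S_{Tt}\big),\qquad 0\le t\le t_0 .$$
By (12) and Kolmogorov's criterion, it is tight in the Hölder space $C^\alpha$ for every $\alpha<1/2$. By (14), every limit has independent increments. A continuous process with independent increments is Gaussian.

Second moments converge because of (12). By (6) and (7),
$$\operatorname{Cov}(W_t,S_t)=\mathbf E\int_0^t(\phi_s-1)\,ds=o(t).$$
Together with (19), this identifies the limit as two independent Brownian motions with variances $t$ and $\Sigma t$. In particular, $Z^T_t=T^{-1/2}\tilde Z_{Tt}$ converges in $C^\alpha$ to a Brownian motion with variance $(1+\Sigma)t$.

Fix $\alpha\in(1-\nu,1/2)$ and let $G_T(t)=T^{1-\nu}G(Tt)$. Integration by parts gives $T^{1/2-\nu}\tilde x(Tt)=\mathcal G_TZ^T(t)$, where
$$\mathcal G_TY(t)=G_T(t)Y_t-\int_0^tG_T'(y)(Y_t-Y_{t-y})\,dy .$$
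By Appendix A, $G_T$ and $G_T'$ obey (A.1) uniformly in $T$. They converge locally uniformly on $(0,\infty)$ to $G_0(t)=t^{\nu-1}/\Gamma(\nu)$ and $G_0'$. Since $\alpha+\nu>1$,
$$\sup_{0<y\le t_0}y^\alpha|G_T(y)-G_0(y)|+\int_0^{t_0}y^\alpha|G_T'(y)-G_0'(y)|\,dy\to0 .$$
Thus $\mathcal G_T$ converges in operator norm, from $C^\alpha$ paths starting at zero to continuous paths, to the map $Y\mapsto\int_0^tG_0(t-s)\,dY_s$. This proves (ii).

The same representation and (12) give $\|\tilde x(t)\|_4\le Ct^{\nu-1/2}$. So the rescaled variance converges, and its limit is $(1+\Sigma)\int_0^1G_0^2$.

Finally, the functions $\bar Z_{Tt}/T$ are uniformly Lipschitz and converge to $Ft$, so they converge in $C^\alpha$. Applying $\mathcal G_T$ gives $\mathbf E\,x(T)/T^\nu\to F/\Gamma(1+\nu)$. This proves (i).

## 4. Conclusion

The law $t^{2\nu-1}$, found in [1] for a free particle, holds in every periodic potential satisfying (2), and the limiting motion is Gaussian. The integrated periodic force becomes a Brownian motion independent of the noise that drives the particle. Its variance is positive for every nonconstant force, so the anomalous diffusion coefficient increases while the mobility keeps its free value.

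The proof uses positivity of the response. This restricts it to one dimension and to $4mL<\gamma^2$. Higher dimensions and weak damping remain open, as does the size of $q_{\rm eff}$ for deep potentials.

## Appendix A. Fractional kernels

For $a>0$, the function $k_a(t)=at^{\nu-1}E_{\nu,\nu}(-at^\nu)$ is a completely monotone probability density with Laplace transform $a/(a+z^\nu)$. It satisfies $k_a\le aG_0$, where $G_0(t)=t^{\nu-1}/\Gamma(\nu)$. Its tail $E_\nu(-at^\nu)$ is comparable to $(1+t)^{-\nu}$ [15]. Complete monotonicity then gives
$$k_a(t)\le Ct^{-1-\nu},\qquad |k_a^{(j)}(t)|\le C_jt^{-j}k_a(t/2).$$

For $m=0$ we have $G=G_0$. For $m>0$ we have $G=G_0*k_{1/m}=G_0-mk_{1/m}$. This gives $G\ge0$, the convergence of $G_T$ used in Section 3, and
$$|G^{(j)}(t)|\le Ct^{\nu-1-j},\qquad j=0,1,2. \tag{A.1}$$
Consequently
$$\int_{\mathbb R}|G(s+t)-G(s)|\,ds\le Ct^\nu,\qquad \int_{\mathbb R}|G(s+t)-G(s)|^2ds\le Ct^{2\nu-1}. \tag{A.2}$$

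By (2) we can fix $K>L$ with $4mK\le1$. Let $\kappa$ have Laplace transform $K/(mz^{2\nu}+z^\nu+K)$. For $m=0$ it equals $k_K$. For $m>0$ the denominator factors as $m(z^\nu+a_1)(z^\nu+a_2)$ with $a_1,a_2>0$, so $\kappa=k_{a_1}*k_{a_2}$. In both cases $\kappa$ is a probability density, and
$$\kappa(t)\le Ct^{-1-\nu},\qquad r(t):=\int_t^\infty\kappa\ \asymp\ (1+t)^{-\nu}.$$
Note that $r$ is square integrable but not integrable.

Laplace transformation gives $\kappa=K(G-\kappa*G)$. Hence, for any locally bounded $e$,
$$w=e-\kappa*e\quad\Longrightarrow\quad \kappa*e=KG*w,\qquad e=w+KG*w. \tag{A.3}$$

## Appendix B. Estimation of the response

Fix a horizon $T$ and consider all inputs $u$ and all $t\le T$. No constant $C$ below depends on $u$, $t$ or $T$. We set $\phi_s=0$ for $s>t$.

**a. Positivity.** Fix $s$, and let $R$ solve $R=G(\cdot-s)+G*(f'(x)R)$, with $R=0$ before time $s$. Comparing Neumann series gives $J(s,t)=1+\int_s^tf'(x)R$. The relation $\kappa=K(G-\kappa*G)$ turns the equation for $R$ into
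$$KR=\kappa(\cdot-s)+\kappa*\big[(K+f'(x))R\big].$$
Since $K+f'>0$, iteration shows that $R\ge0$. Integrating this equation over $[s,t]$ gives
$$J(s,t)=r(t-s)+\int_s^tr(t-y)\,(K+f'(x_y))R(y)\,dy\ \ge0 .$$

For a deterministic weight $w\ge0$ on $[0,\infty)$, define
$$\rho(w)=\int_0^\infty w+\sup_{u,\;t\le T}\mathbf E\int_0^tw(s)\phi_s\,ds,$$
and put
$$A(\ell)=\rho(\mathbf 1_{[0,\ell]})/\ell,\qquad B(\ell)=\rho(r\mathbf 1_{[0,\ell]}).$$
The functional $\rho$ is monotone, homogeneous and subadditive, also for integrals of weights. By restarting, it does not increase when $w$ is shifted to the right.

For nonincreasing $w$ and $a\ge0$ we have
$$\rho(w)\le\ell A(\ell)\sum_{j\ge0}w(j\ell),\qquad
\Big\|\int_a^\infty w(s-a)\phi_s\,ds\Big\|_2\le\sqrt2\,\rho(w). \tag{B.1}$$
The first bound follows by cutting the time axis into intervals of length $\ell$. The second is Khasminskii's argument: write the square as twice an integral over $s<y$, use $w(y-a)\le w(y-s)$, and condition on $\mathcal F_s$.

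**b. Growth of $B$.** We show that for some constant $N>1$,
$$B(\ell)\le\tfrac12B(N\ell),\qquad\ell\ge1. \tag{B.2}$$

Let $\tau\ge\ell$. We shift the trajectory gradually by one period, and start shifting it back at time $\tau$. Put
$$g_\tau=\kappa*\mathbf 1_{[0,\tau]},\qquad w_\tau=\mathbf 1_{[0,\tau]}-g_\tau,\qquad
h_s=Kw_\tau(s)+f(x_s-g_\tau(s))-f(x_s).$$
Then $w_\tau=r$ on $[0,\tau]$, and $w_\tau=-g_\tau$ afterwards. Periodicity gives $f(x-g_\tau)=f(x+w_\tau)$, and hence
$$|h-Kw_\tau|\le L|w_\tau|,\qquad \int h^2\le C\int_0^\infty r^2\le C .$$

Let $Q$ be the Girsanov measure under which $W'=W-\int h$ is a Wiener process on $[0,t]$. By (A.3), $x-g_\tau$ solves the original equation with noise $W'$ and the same input. The corresponding integrated force is $Z'_t=Z_t-K\int_0^tw_\tau$. Taking the $Q$-mean of (6) therefore gives the exact identity
$$\mathbf E_Q\int_0^t\phi_sh_s\,ds=K\int_0^tw_\tau .$$
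The right side is at most $C\tau^{1-\nu}$. Put $X=\int_0^\ell r\phi$ and $Y_\tau=\int_\tau^\infty g_\tau\phi$. Since $\phi\ge0$, we obtain
$$(K-L)\,\mathbf E_QX\le(K+L)\,\mathbf E_QY_\tau+C\tau^{1-\nu}. \tag{B.3}$$

Let $r_\tau(s)=r(s)\min(1,\tau/s)$. Then $g_\tau(\tau+s)=\int_s^{s+\tau}\kappa\le Cr_\tau(s)$. Also, since $r(\tau)\tau A(\tau)\le B(\tau)$,
$$\rho(r_\tau)\le B(\tau)+\tau A(\tau)\sum_{j\ge1}\frac{r(j\tau)}j\le CB(\tau).$$
So (B.1) gives $\|X\|_2+\|Y_\tau\|_2\le CB(\tau)$.

The density $M$ of $Q$ and its inverse have moments of every order, bounded uniformly in $u,t,\tau$. Split expectations according to whether $M$ is very small or very large. For each $\eta>0$ and every random variable $U\ge0$, this gives
$$\mathbf EU\le C_\eta\mathbf E_QU+\eta\|U\|_2,\qquad \mathbf E_QU\le C_\eta\mathbf EU+\eta\|U\|_2 .$$
Apply the first inequality to $X$, then (B.3), and then the second inequality to $Y_\tau$ with a smaller $\eta$. The result is
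$$\int_0^\ell r+\mathbf EX\le\tfrac14B(\tau)+C\big(\mathbf EY_\tau+\tau^{1-\nu}\big). \tag{B.4}$$

Now average (B.4) over $\tau\in[\ell,N\ell]$ with the measure $d\tau/(\tau\log N)$. We have
$$\int_\ell^{N\ell}\mathbf 1_{\{\tau<s\}}\,g_\tau(s)\,\frac{d\tau}\tau\le Cr_{N\ell}(s),$$
with $C$ independent of $N$. For $\tau\le s/2$ this follows from $g_\tau(s)\le C\tau s^{-1-\nu}$. The range $\tau>s/2$ occurs only if $s<2N\ell$, and it contributes at most $(2/s)\int_0^sr$.

Since also $(N\ell)^{1-\nu}\le CB(N\ell)$, taking the supremum over $u$ and $t$ gives
$$B(\ell)\le\Big(\frac14+\frac C{\log N}\Big)B(N\ell).$$
This proves (B.2) for large $N$.

For $\ell\ge N$ it follows that
$$B(\ell)\le B(\ell/N)+r(\ell/N)\,\ell A(\ell)\le\tfrac12B(\ell)+C\ell^{1-\nu}A(\ell).$$
Thus $B(\ell)\le C\ell^{1-\nu}A(\ell)$, and for $1\le\ell\le N$ this bound is immediate. Iterating (B.2), with $\theta=\log2/\log N$, gives
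$$B(d)\le C(d/\ell)^\theta\,\ell^{1-\nu}A(\ell),\qquad1\le d\le\ell. \tag{B.5}$$

**c. Removal of whole periods.** For continuous $g$ of bounded variation and any $d\ge1$, we claim that
$$\mathbf E|S_t^{u+g}-S^u_t|\le C\Big[(1+V_t(g))\,B(d)+d^{-\nu}\rho\big(\min(1,|g|)\mathbf 1_{[0,t]}\big)\Big]. \tag{B.6}$$

By Banach's indicatrix formula, the number of times in $[0,t]$ at which $g+\vartheta$ is an integer has mean $V_t(g)$ over $\vartheta\in[0,1]$. Choose $\vartheta\in[1/3,2/3]$ for which this number is at most $3V_t(g)$. Let $e=g-\lfloor g+\vartheta\rfloor$ on $[0,t]$ and $e=0$ elsewhere. Then
$$S_t^{u+g}=S_t^{u+e},\qquad |e|\le\min(1,2|g|),$$
and the distributional derivative $de$ has total mass at most $2+4V_t(g)$.

Let $w=e-\kappa*e$. By (A.3), (4) and (5),
$$\frac d{d\eta}S_t^{u+\eta e}=\int_0^tw(s)\big[f'(x_s)J(s,t)+K(J(s,t)-1)\big]ds, \tag{B.7}$$
where $x$ and $J$ belong to the input $u+\eta e$. Since $J\ge0$, integration over $\eta\in[0,1]$ bounds the left side of (B.6) by $2K\rho(|w|)$.

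Write $w(s)=\int_0^\infty\kappa(y)[e(s)-e(s-y)]\,dy$ and split the integral at $y=d$:
$$|w(s)|\le\int_{[s-d,s]}r(s-y)\,|de|(dy)+r(d)|e(s)|+\int_d^\infty\kappa(y)|e(s-y)|\,dy .$$
Therefore $\rho(|w|)\le(2+4V_t(g))B(d)+2r(d)\rho(|e|)$, which proves (B.6).

**d. The averaged response.** Define
$$\sigma(\ell)=\sup_{u,\;t\le T}\frac1\ell\Big|\mathbf E\int_0^{\min(\ell,t)}(\phi_s-1)\,ds\Big| .$$
Then $\sigma(\ell)\le A(\ell)\le2+\sigma(\ell)$. For fixed $T$, we have $\sigma(\ell)\to0$ as $\ell\to\infty$.

For $\ell\ge1$ put
$$n=\ell^{(2\nu-1)/4},\qquad b=n\ell^{1-\nu},\qquad w=b\Big(\frac{\mathbf 1_{[0,\ell]}}\ell-\frac{\mathbf 1_{[0,2\ell]}}{2\ell}\Big),\qquad g=G*w .$$
This force moves a free particle over about $n$ periods, although $\int w^2\le n^{-2}$. We estimate its effect in two ways.

Let $M=\exp(\int_0^tw\,dW-\frac12\int_0^tw^2)$. The Cameron–Martin theorem and (6) give
$$\mathbf ES_t^{u+g}-\mathbf ES_t^u=\mathbf E\Big[M\int_0^tw(\phi-1)\,ds\Big].$$
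We have $\|M-1\|_2\le C/n$, and (B.1) applies to $|w|$. Hence
$$\Big|\mathbf ES_t^{u+g}-\mathbf ES_t^u-\mathbf E\int_0^tw(\phi-1)\,ds\Big|\le Cn^{-1}bA(\ell). \tag{B.8}$$

On the other hand, $\int w=0$ and
$$g'(s)=\frac b{2\ell}\big[G(s)-2G(s-\ell)+G(s-2\ell)\big].$$
So (A.1) gives $|g(s)|\le Cn(1+s/\ell)^{\nu-2}$ and $V_t(g)\le Cn$. With $\mu=(1-\nu)/(2-\nu)$, the first bound in (B.1) yields
$$\rho(\min(1,|g|))\le C\ell A(\ell)\,n^{1-\mu}.$$
Use (B.6) with $d=\ell n^{-\mu}\ge1$, together with (B.5):
$$\mathbf E|S_t^{u+g}-S_t^u|\le C\big(n^{-\mu\theta}+n^{-\mu(1-\nu)}\big)\,bA(\ell). \tag{B.9}$$

Combine (B.8) and (B.9), and divide by $b$. For some $\delta'\in(0,1)$ we obtain
$$\sigma(\ell)\le\sigma(2\ell)+C\ell^{-\delta'}\big(2+\sigma(\ell)\big).$$
For $\ell$ at least some $\ell_0$ independent of $T$, iteration gives
$$2+\sigma(\ell)\le2\prod_{j\ge0}\big(1-C(2^j\ell)^{-\delta'}\big)^{-1},\qquad\text{so}\qquad\sigma(\ell)\le C\ell^{-\delta'}. \tag{B.10}$$

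**e. The pointwise bound.** Let $\Lambda=\sup_{u,\,t\le T}\mathbf EJ(0,t)$. This is finite, and $\phi_s\le\Lambda$ by restarting. Subtract (5) with $w=\ell^{-1}\mathbf 1_{[0,\ell]}$ from (3) at $s=0$. By (A.2), $\int|G-G*w|\le C\ell^\nu$. Hence, for every $\ell>0$,
$$|\mathbf EJ(0,t)-1|\le\sigma(\ell)+CL\Lambda\ell^\nu. \tag{B.11}$$

Fix $\ell\le\ell_0$ with $CL\ell^\nu\le1/2$. By (B.10), $\sigma(\ell)\le\ell_0A(\ell_0)/\ell\le C$. So $\Lambda\le C$, independently of $T$. Together with (B.10), this proves (7).

We now know that $\rho(w)\le C\int w$, and so $B(d)\le Cd^{1-\nu}$. If $t\ge1+V_t(g)$, then (B.6) with $d=t/(1+V_t(g))$ gives (8). Otherwise (8) follows from $|S_t^u|\le t\max|f|$.

## Appendix C. Calculation for a weak sinusoidal force

Let $f=\varepsilon\sin2\pi x$. Fix $K>0$ with $4mK\le1$, and take $\varepsilon>0$ so small that $L\le K/2$. The constants in Appendix B and Section 2c are then uniform in $\varepsilon$.

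Let $\lambda=\sup_{u,t}|\mathbf EJ(0,t)-1|$. This is finite, and $|\phi_s-1|\le\lambda$ for $s\le t$. The mean of (B.7) is at most $C(\varepsilon+\lambda)\int|w|$ in absolute value. Therefore (8) and (B.9) hold for $|\mathbf ES_t^{u+g}-\mathbf ES_t^u|$ with the extra factor $\varepsilon+\lambda$. The error in (B.8) gains a factor $\lambda$.

Summing over dyadic scales gives $\sigma(\ell)\le C(\varepsilon+\lambda)\ell^{-\delta'}$. Inserting this in (B.11) with a large fixed $\ell$ gives $\lambda\le C\varepsilon$.

It follows that (13), and the bounds on $S$ in (9) and (12), each gain a factor $\varepsilon$. So the error in (18) is $O(\varepsilon^2a^{-\delta})$, and
$$v(s,a)=a^{-1}\,\mathbf E\operatorname{Var}(S_{s+a}-S_s\mid\mathcal F_s)+O(\varepsilon^2a^{-2\delta}). \tag{C.1}$$

Let $X_t=\int_0^tG(t-y)\,dW_y$ be the free motion, and put $\chi_t=x_s+X_{s+t}-X_s$. For fixed $a$, (A.2) gives
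$$\varepsilon^{-1}(S_{s+a}-S_s)=\int_0^a\sin2\pi\chi_t\,dt+O(\varepsilon a^{1+\nu})+o(1)\qquad(s\to\infty),$$
with deterministic bounds on the errors.

Given $\mathcal F_s$, the process $\chi$ is Gaussian with the covariance of $X$, which is nonnegative because $G\ge0$. The function $\zeta(t)=e^{-2\pi^2\operatorname{Var}X_t}$ is integrable on $(0,\infty)$, and
$$|\mathbf E[\sin2\pi\chi_t\mid\mathcal F_s]|\le\zeta(t),\qquad
|\mathbf E[\cos2\pi(\chi_t+\chi_{t'})\mid\mathcal F_s]|\le\zeta(t)\zeta(t').$$
Consequently
$$\mathbf E\operatorname{Var}\Big(\int_0^a\sin2\pi\chi_t\,dt\,\Big|\,\mathcal F_s\Big)
=\frac12\int_0^a\!\!\int_0^a\mathbf E\cos2\pi(X_{s+t}-X_{s+t'})\,dt\,dt'+O(1),$$
where the error is uniform in $a$, $s$ and $\varepsilon$. As $s\to\infty$, the integrand tends to $e^{-2\pi^2\Delta(|t-t'|)}$.

Insert this in (C.1) and (18). Let $s\to\infty$, then $\varepsilon\to0$, and then $a\to\infty$. We obtain
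$$\lim_{\varepsilon\to0}\frac\Sigma{\varepsilon^2}=\int_0^\infty e^{-2\pi^2\Delta(t)}dt .$$
Returning to the original units gives (v).
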